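\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}_2}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\bf O}}
\newcommand{\On}{{\bf O}^{\natural}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\Spec}{\mathrm{Spec}}

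\begin{document}
\title[Comparison formulas over an arbitrary scheme]{Universal comparison formulas for quadratic and symmetric bundles over an arbitrary scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a scheme and let $q$ be a nonsingular quadratic form on a vector bundle over $Y$. When $2$ is invertible and $Y$ is the disjoint union of its components, Cassou-Nogu\`es, Chinburg, Morin and Taylor expressed the classes of the determinant and of the Clifford extension of $\OO(q)$ in terms of Jardine's universal Hasse-Witt invariants. We remove both hypotheses. Over any $Y$ we compute the mod $2$ syntomic cohomology ring of $B_{\OO(q)}$ in all degrees and weights, and we prove comparison formulas with coefficients in $\Z/2\Z$ and $\mu_2$.

We do the same for the stack of unimodular symmetric bilinear forms. There the Clifford class extends across the prime $2$ in weight two, and in no smaller weight. As an application we compute all the Hasse-Witt invariants of the trace form of a finite \'etale cover of an arbitrary scheme.
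\end{abstract}

\maketitle

\section{Introduction}

Serre's formula for trace forms \cite{Se} and Fr\"ohlich's formula for orthogonal Galois representations \cite{Fr} describe how the first two invariants of a quadratic form change when the form is twisted by a torsor. Kahn \cite{Ka} extended Serre's formula to higher degrees, and fields were replaced by schemes in \cite{EKV} and \cite{CET}. Cassou-Nogu\`es, Chinburg, Morin and Taylor \cite{CCMT} then traced the twisting formulas back to a pair of identities on the classifying topos $B_{\OO(q)}$. Suppose that $2$ is invertible on $Y$ and that $Y$ is the disjoint union of its connected components. It follows from Jardine's work \cite{Ja} that $H^*(B_{\OO(q)},\Z/2\Z)$ is a polynomial ring over $H^*(Y,\Z/2\Z)$ on classes $HW_i(q)$. Theorem 1.1 of \cite{CCMT} states that
\begin{equation}\label{old}
\begin{split}
\det[q]&=w_1(q)+HW_1(q),\\
[C_q]&=(w_1(q)^2+w_2(q))+w_1(q)\, HW_1(q)+HW_2(q),
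\end{split}
\end{equation}
where $w_i(q)$ are the Hasse-Witt invariants and $[C_q]$ is the class of the Clifford extension of $\OO(q)$.

Our aim is to establish both the structure of the ring and the identities with no hypothesis on $Y$. At the prime $2$ the groups $\Z/2\Z$ and $\mu_2$ differ, and so do quadratic and symmetric bilinear forms. We treat both kinds of form. As coefficients we use the syntomic complexes $\Z/2(j)$ of Bhatt and Lurie \cite{BL}, and we write
$$H^{i,j}(Y)=H^i_{\mathrm{syn}}(Y,\Z/2(j)),\qquad H(Y)=\bigoplus_{i,j\in\Z}H^{i,j}(Y).$$
In weights $j=0$ and $j=1$ these are the flat cohomology groups of $\Z/2\Z$ and of $\mu_2$. The unit $-1$ defines classes $\tau\in H^{0,1}(\Z)$ and $\rho\in H^{1,1}(\Z)$. If $2$ is invertible, then $H(Y)=H^*_{et}(Y,\Z/2\Z)[\tau^{\pm1}]$, and in that case we set $\tau=1$.

To a nonsingular quadratic bundle $(V,q)$ of rank $N$ we attach a discriminant $d(q)\in H^{1,1}(Y)$ and classes
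$$u_i(q)\in H^{i,\lfloor i/2\rfloor}(Y),\qquad 1\le i\le N.$$
If $N$ is even, $u_1(q)$ is the Arf invariant and $d(q)=\tau u_1(q)$. The Clifford algebra gives a central extension by $\mu_2$ of the group
$$\On(q)=\OO(q)\quad(N\mbox{ even}),\qquad \On(q)=\OO(q)\times_{\det,\,\mu_2}\Z/2\Z\quad(N\mbox{ odd}).$$
This group equals $\OO(q)$ in all ranks when $2$ is invertible. The extension has a class $[C_q]\in H^2(B_{\On(q)},\mu_2)$, and the parity in the Clifford algebra gives a class $D[q]\in H^1(B_{\On(q)},\Z/2\Z)$ with $\tau D[q]=\det[q]$. Let $q^{\un}$ be the twist of $q$ by the universal torsor, and put $U_i(q)=u_i(q^{\un})$.

\begin{thm}\label{main}
Let $Y$ be any scheme, let $A=H(Y)$, and let $(V,q)$ be a nonsingular quadratic bundle of rank $N\geq1$ on $Y$. Then
$$H(B_{\On(q)})=A[[\,D[q]\,]]\,[U_2(q),\dots,U_N(q)],$$
and in this ring
$$\det[q]=d(q)+d(q^{\un}),\qquad [C_q]=u_2(q)+d(q)\,D[q]+U_2(q).$$
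If $N$ is even, then $H(B_{\OO(q)})=A[[U_1(q)]][U_2(q),\dots,U_N(q)]$ and
\begin{align*}
D[q]&=u_1(q)+U_1(q)&&\mbox{in }H^1(B_{\OO(q)},\Z/2\Z),\\
[C_q]&=(\tau u_1(q)^2+u_2(q))+\tau u_1(q)\,U_1(q)+U_2(q)&&\mbox{in }H^2(B_{\OO(q)},\mu_2).
\end{align*}
\end{thm}

Double brackets denote the ring spanned by the homogeneous power series. This is the polynomial ring whenever $A$ vanishes in negative degrees, for instance if $Y$ is regular or if $2$ is invertible. In the latter case the theorem gives back (\ref{old}); see Remark \ref{recover}. Our proof does not use (\ref{old}).

By a \emph{symmetric bundle} we mean a vector bundle with a unimodular symmetric bilinear form. Let $\cS_n$ be the stack over $\Z$ of symmetric bundles of rank $n$. If $b$ is such a bundle on $Y$ and $2$ is invertible, then $B_{\OO(b)}=\cS_n\times Y$. In general two symmetric bundles of rank $n$ need not be locally isometric, and it is $\cS_n\times Y$ whose cohomology we compute.

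\begin{thm}\label{mainsym}
Let $n\ge1$.
\begin{itemize}
\item[i)] For any scheme $Y$, with $A=H(Y)$, restriction to orthogonal sums of line bundles is an isomorphism
$$H(\cS_n\times Y)\simeq\big(A[x_1,t_1,\dots,x_n,t_n]/(x_k^2+\rho x_k+\tau t_k)_{k}\big)^{\Sn_n},$$
where $x_k$ has bidegree $(1,1)$ and $t_k$ has bidegree $(2,1)$. In particular, the elementary symmetric functions of the $x_k$ define invariants $w_i(b)\in H^{i,i}(Y)$ of every symmetric bundle $b$ on $Y$.
\item[ii)] Let $(b,b')$ be the universal pair on $\cS_n\times\cS_n$, and put $HW_i(b)=w_i(b')$. The classes $\det[b]$ and $[C_b]$, defined over $\Z[1/2]$, extend uniquely to classes over $\Z$ of weights $1$ and $2$ respectively. The extensions satisfy \emph{(\ref{old})}. The class $[C_b]$ has no extension of weight less than $2$.
\end{itemize}
\end{thm}

With this meaning of $[C_b]$, the identities (\ref{old}) therefore hold on $\cS_n\times Y$, and by restriction on $B_{\OO(b)}$, for every symmetric bundle on every scheme.

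Both rings have known counterparts over fields, which guided us. Generators of bidegree $(i,\lfloor i/2\rfloor)$ occur as the subtle Stiefel-Whitney classes of Smirnov and Vishik \cite{SV} in characteristic different from $2$. They also occur in Totaro's computation \cite{To} of the Hodge and de Rham cohomology of $B\OO(N)$ in characteristic $2$. The analogue of Theorem \ref{mainsym} i) for motivic cohomology over ${\bf C}$ is due to Yagita \cite[Theorem 8.1]{Ya}. Like him, and like Molina Rojas and Vistoli \cite{MV}, we separate isotropic from anisotropic vectors. Syntomic cohomology is not ${\bf A}^1$-invariant, however, and purity fails for it in general. We use homotopies parametrized by $\PP^1$ instead, an idea taken from Annala, Hoyois and Iwasa \cite{AHI}.

Section 2 contains the general facts on cohomology. Sections 3 and 4 construct the invariants of symmetric and of quadratic bundles and compute the two rings. Section 5 proves the comparison formulas. In Section 6 we deduce twisting formulas over any base, and a formula in all degrees for the trace form of a finite \'etale cover (Theorem \ref{trace}). The latter shows that Kahn's formula for fields fails over schemes in degree $4$, even when $2$ is invertible.

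\tableofcontents

\section{Cohomology of classifying stacks}

\subsection{The coefficients}
For a scheme $S$ put $E(j)(S)=R\Gamma_{\mathrm{syn}}(S,\Z/2(j))$. We use the following results of \cite[Sections 8.4, 9.1 and 9.4]{BL}. See also the introduction of \cite{BM} and, for (S4), \cite[Sections 1 and 2]{AHI}.

\begin{itemize}
\item[(S1)] The $E(j)$, $j\in\Z$, satisfy fppf descent and form a graded $E_\infty$-algebra $E$ over $\F$.
\item[(S2)] We have $E(0)(S)=R\Gamma_{et}(S,\Z/2\Z)$ and $E(1)(S)=R\Gamma_{fppf}(S,\mu_2)$. If $2$ is invertible, then $E(j)(S)=R\Gamma_{et}(S,\mu_2^{\otimes j})$. For $j<0$, $E(j)(S)$ is the \'etale cohomology of the extension by zero of $\mu_2^{\otimes j}$ from $S[1/2]$.
\item[(S3)] If $V$ is a vector bundle of rank $n$ on $S$, then $H(\PP(V))$ is free over $H(S)$ on the classes $c_1(\cO(1))^k$, $0\le k<n$. Here $c_1\in H^{2,1}$ is the Kummer class.
\item[(S4)] If $Z\subset X$ is a closed immersion of smooth $S$-schemes, then $E$ takes the blow-up square of $X$ along $Z$ to a homotopy cartesian square.
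\end{itemize}

Stacks are taken for the fppf topology, and products are over $\Z$. The bundle $\PP(V)$ parametrizes lines in $V$. For a stack $\cX$, let $E(j)(\cX)$ be the homotopy limit of the $E(j)(S)$ over the schemes $S\to\cX$. Descent and (S3) remain true for stacks. We write $B_G$ for the classifying stack of a group scheme $G$. In weights $0$ and $1$ its cohomology is that of the classifying topos of \cite{CCMT}, since both are computed by the nerve of $G$.

By (S2) we have
\begin{equation}\label{van}
H^{i,j}(\cX)=0\quad\mbox{for }i<0,\ j\le1,
\end{equation}
and
$$H^{0,0}(\Z)=\F,\quad H^{1,0}(\Z)=0,\quad H^{0,1}(\Z)=\F\tau,\quad H^{1,1}(\Z)=\F\rho .$$
Call a bigraded group \emph{bounded} if it vanishes whenever both indices are negative. Thus $H(\cX)$ is bounded. The following observation is immediate.

\begin{lem}\label{nak}
A bounded group which has a surjective endomorphism of bidegree $(a,b)$ with $a,b>0$ is zero.
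\end{lem}

\subsection{Homotopies}
By (S3), the sections $0$ and $1$ of $\PP^1\times\cX\to\cX$ induce the same map on cohomology, because $\cO(1)$ is trivial along both. Hence a morphism $\PP^1\times\cX\to\cX'$, which we call a \emph{homotopy}, gives two morphisms $\cX\to\cX'$ with the same effect on cohomology. We fix a section $s$ of $\cO(1)$ with divisor $0$.

Let $\cT$ be a stack, let $\cG=B_{\Gm}\times\cT$, let $L$ be the tautological line bundle, and put $t=c_1(L)$. We denote by $|W|$ the total space of a vector bundle $W$ on $\cG$. We call $W$ \emph{positive} if it is a finite sum $\bigoplus_{k\ge1}L^k\otimes W_k$, where the $W_k$ come from $\cT$.

If $a$ is a section of a line bundle on a stack $\cX$, we let $\cX^\circ$ be the open substack where $a$ is invertible. We let $E_a(\cX)$ be the fibre of $E(\cX)\to E(\cX^\circ)$, with cohomology $H_a(\cX)$. By Zariski descent, $E_a(\cX)$ does not change if $\cX$ is replaced by an open neighbourhood of $\{a=0\}$.

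Part i) of the next lemma is the weighted homotopy invariance of \cite{AHI}.

\begin{lem}\label{weighted}
Let $W$ be positive, let $r\geq 1$, and let $a$ be the tautological section of $L^{-r}$ on $|L^{-r}|$.
\begin{itemize}
\item[i)] The map $H(\cG)\to H(|W|)$ is an isomorphism.
\item[ii)] The zero section of $W$ induces an isomorphism $H_a(|L^{-r}\oplus W|)\simeq H_a(|L^{-r}|)$. This $H(\cG)$-module is free on one generator of bidegree $(2,1)$, whose image in $H(|L^{-r}|)=H(\cG)$ is $rt$.
\end{itemize}
\end{lem}

\begin{proof}
The rule $(L,(w_k))\mapsto(L(1),(s^kw_k))$ is a homotopy between the identity of $|W|$ and the projection followed by the zero section. This proves i). Exchanging $L$ and $L^{-1}$, we also get $H(|L^{-r}|)=H(\cG)$.

For ii), embed $|L^{-r}\oplus W|$ in the $\PP^1$-bundle $P=\PP(L^{-r}\oplus\cO)$ over $|W|$. The complement of the divisor $\{a=0\}$ in $P$ is $|L^r\oplus W|$. Hence $E_a(|L^{-r}\oplus W|)$ is the fibre of $E(P)\to E(|L^r\oplus W|)$. Let $\xi$ be the first Chern class of this divisor. By i) and (S3), the last map is given on cohomology by the projection $H(\cG)\oplus H(\cG)\xi\to H(\cG)$. Its kernel $H(\cG)\xi$ does not depend on $W$, and $\xi$ restricts to $c_1(L^{-r})=rt$ on $|L^{-r}|$.
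\end{proof}

\subsection{The groups $\Gm$, $\mu_2$ and finite constant groups}
Let $x\in H^{1,1}(B_{\mu_2})$ be the class of the universal torsor. Part i) below is known (\cite{BL}, \cite{AHI}), and ii) is the analogue of \cite[Theorem 6.10]{Vo}.

\begin{prop}\label{rankone}
Let $\cT$ be a stack and let $A=H(\cT)$.
\begin{itemize}
\item[i)] $H(B_{\Gm}\times\cT)=A[t]$.
\item[ii)] $H(B_{\mu_2}\times\cT)=A[x,t]/(x^2+\rho x+\tau t)$.
\item[iii)] For a finite group $\Gamma$, we have $H^{i,j}(B_\Gamma\times\cT)=\prod_kH^k(\Gamma,\F)\otimes A^{i-k,j}$. In particular $H(B_{\Z/2\Z}\times\cT)=A[[y]]$, where $y$ is the class of the universal torsor.
\end{itemize}
\end{prop}

\begin{proof}
We have $|L^{-r}|^\circ=B_{\mu_r}\times\cT$. So Lemma \ref{weighted} gives a long exact sequence of $H(\cG)$-modules, natural in $\cT$:
$$\cdots\to H(\cG)\stackrel{rt}{\longrightarrow}H(\cG)\to H(B_{\mu_r}\times\cT)\stackrel{\partial}{\longrightarrow}H(\cG)\to\cdots$$
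For $r=1$ the map $H(\cG)\to A$ is split surjective. Thus $t$ is a non-zero-divisor and $H(\cG)/t=A$. It follows that $A[t]\to H(\cG)$ is injective. Its cokernel vanishes by Lemma \ref{nak}.

For $r=2$ the sequence becomes $0\to A[t]\to H(B_{\mu_2}\times\cT)\to A[t]\to0$. Take first $\cT=\Spec(\Z)$. The class $x$ is non-zero and vanishes at the base point, so it does not lie in $A[t]^{1,1}=H^{1,1}(\Z)$. Hence $\partial x=1$. By naturality $1,x$ is a basis over $A[t]$ for every $\cT$. Over $\Z$, (\ref{van}) allows us to write $x^2=\alpha\tau t+\beta\rho x+\gamma$ with $\alpha,\beta\in\F$ and $\gamma\in H^{2,2}(\Z)$. The base point gives $\gamma=0$. Since $x^2\neq0$ over ${\bf C}$, we have $\alpha=1$. The non-trivial torsor over ${\bf R}$ gives $\beta=1$.

Finally, $E(j)(B_\Gamma\times\cT)$ is the complex of homotopy fixed points of $\Gamma$ acting trivially on a complex of $\F$-vector spaces. This gives iii).
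\end{proof}

\section{Invariants of symmetric bundles}

In this section $Y$ is any stack and $A=H(Y)$. Since $\cS_1=B_{\mu_2}$, we have
$$M_n:=H(\cS_1^n\times Y)=A[x_1,t_1,\dots,x_n,t_n]/(x_k^2+\rho x_k+\tau t_k)_k .$$
The monomials of degree at most one in each $x_k$ form an $A$-basis, which is permuted by $\Sn_n$. So $\Sigma_n:=M_n^{\Sn_n}$ is free over $A$ on the orbit sums. Orthogonal sum induces a map $H(\cS_n\times Y)\to\Sigma_n$, and we shall show that it is bijective.

\subsection{Purity along the isotropic lines}
Let $n\ge2$ and let $\cX$ be the projective bundle of the universal bundle on $\cS_n\times Y$. It classifies triples $(V,b,L)$ with $L\subset V$ a line. The restriction of $b$ to $L$ is a section $a$ of $L^{-2}$, and $\cX^\circ=\cS_1\times\cS_{n-1}\times Y$.

Let $\cN=|L^{-2}|$ over $B_{\Gm}\times\cS_{n-2}\times Y$. It classifies triples $(L,a,V')$. We map it to $\cX$ by
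$$V=\Big(L\oplus L^{-1},\begin{pmatrix}a&1\\1&0\end{pmatrix}\Big)\perp V'.$$

\begin{lem}\label{purity}
The map $H_a(\cX)\to H_a(\cN)$ is an isomorphism.
\end{lem}

\begin{proof}
The form $b$ gives a surjection $V\to L^{-1}$ with kernel $L^\perp$. Let $\cA\to\cX$ be the stack of its splittings $\phi:L^{-1}\to V$. This is a smooth cover. The $k$-th term $\cA_k$ of its Cech nerve classifies $k+1$ splittings $\phi_0,\dots,\phi_k$. The obvious splitting over $\cN$ gives a map from the constant simplicial object $\cN$ to $\cA_\bullet$. By descent it suffices to show that each map $H_a(\cA_k)\to H_a(\cN)$ is an isomorphism.

Put $c=b(\phi_0,\phi_0)$, a section of $L^2$. We may replace $\cA_k$ by the neighbourhood of $\{a=0\}$ on which $1-ac$ is invertible. There $L\oplus\phi_0(L^{-1})$ is a unimodular subbundle of $V$, with Gram matrix $\left(\begin{smallmatrix}a&1\\1&c\end{smallmatrix}\right)$. Let $V'$ be its orthogonal complement. Projection along $\phi_0(L^{-1})$ identifies $L^\perp$ with $L\oplus V'$. So the differences $\phi_i-\phi_0$ are arbitrary sections of $L^2\oplus(L\otimes V')$. Our neighbourhood is therefore the open substack where $1-ac$ is invertible in $|L^{-2}\oplus W|$, with
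$$W=L^2\oplus\big(L^2\oplus(L\otimes V')\big)^{\oplus k}.$$
The bundle $W$ is positive and $\cN$ is its zero section. Lemma \ref{weighted} ii) applies.
\end{proof}

\subsection{The splitting principle}
The next result contains Theorem \ref{mainsym} i).

\begin{thm}\label{splitting}
For every stack $Y$, the map $H(\cS_n\times Y)\to\Sigma_n$ is an isomorphism.
\end{thm}

\begin{proof}
We argue by induction on $n$. The cases $n\le1$ are clear.

\medskip
{\bf Step 1: The boundary map.}
We have $\cN^\circ=\cS_1\times\cS_{n-2}\times Y$. If $e,e'$ are dual local generators of $L$ and $L^{-1}$, then $e-ae'$ is orthogonal to $e$ and has norm $-a$. So the map $\cN^\circ\to\cX^\circ$ is $(\ell,V')\mapsto(\ell,(-\ell)\perp V')$.

Let $\Sigma_{n-1}$ and $\Sigma_{n-2}$ refer to the variables of index at least $2$ and at least $3$ respectively. By induction and Section 2,
$$H(\cX^\circ)=\Sigma_{n-1}[t_1]\{1,x_1\}\subset M_n,\quad H(\cN^\circ)=\Sigma_{n-2}[t_1]\{1,x_1\},\quad H(\cN)=\Sigma_{n-2}[t_1].$$
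By Lemma \ref{purity}, the boundary map $H(\cX^\circ)\to H_a(\cX)$ is identified with
$$\partial:H(\cX^\circ)\to H(\cN^\circ)/H(\cN)\simeq\Sigma_{n-2}[t_1].$$
This map substitutes $x_2=x_1+\rho$ and $t_2=t_1$, and then takes the coefficient of $x_1$. Write $\Phi=\Phi_0+x_1\Phi_1+x_2\Phi_2+x_1x_2\Phi_3$, with the $\Phi_i$ free of $x_1$ and $x_2$. Since $x_1(x_1+\rho)=\tau t_1$, we find
\begin{equation}\label{bdry}
\partial\Phi=(\Phi_1+\Phi_2)|_{t_2=t_1}.
\end{equation}

\medskip
{\bf Step 2: Surjectivity of $\partial$.}
For $\Psi\in\Sigma_{n-1}$, formula (\ref{bdry}) gives $\partial(x_1\Psi)\equiv\Psi|_{x_2=t_2=0}$ modulo $t_1$. Every orbit sum in $\Sigma_{n-2}$ is obtained from an orbit sum in $\Sigma_{n-1}$ by setting $x_2=t_2=0$. As $\partial$ is $A[t_1]$-linear, $t_1$ acts surjectively on its cokernel. The cokernel vanishes by Lemma \ref{nak}. Hence $H(\cX)=\ker\partial$.

\medskip
{\bf Step 3: Conclusion.}
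By (\ref{bdry}), $\partial$ vanishes on $\Sigma_n$. We thus have maps
$$H(\cS_n\times Y)^{\oplus n}\longrightarrow\Sigma_n^{\oplus n}\longrightarrow\ker\partial,$$
the second being $(\sigma_i)\mapsto\sum_{i<n}\sigma_it_1^i$. The composite is bijective by (S3) and Step 2. If $\sum\sigma_it_1^i=0$, then $\sum\sigma_it_k^i=0$ for all $k$ by symmetry. The Vandermonde determinant of the $t_k$ is a non-zero-divisor in $M_n$, so all $\sigma_i$ vanish. The second map is therefore injective, and so the first is bijective.
\end{proof}

\subsection{Hasse-Witt invariants}

\begin{definition}
Let $w_i\in H^{i,i}(\cS_n)$ correspond to the $i$-th elementary symmetric function of $x_1,\dots,x_n$. For a symmetric bundle $b$ on $Y$, we let $w_i(b)\in H^{i,i}(Y)$ be its pull-back, and we put $\omega_b(T)=\sum_iw_i(b)T^{n-i}$.
\end{definition}

Theorem \ref{splitting}, applied twice, gives $\omega_{b\perp b'}=\omega_b\,\omega_{b'}$.

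Suppose that $2$ is invertible. Then $M_n=A[x_1,\dots,x_n]$, so $H(\cS_n\times Y)=A[w_1,\dots,w_n]$. This is Jardine's theorem, with no condition on the components of $Y$, and the $w_i$ are his classes. In this situation we identify $b$ with the quadratic form $q(v)=b(v,v)$. The hyperbolic plane $\Hyp(L)=L\oplus L^{-1}$ satisfies the well-known formula (cf. \cite{EKV})
\begin{equation}\label{hyp}
\omega_{\Hyp(L)}(T)=T^2+\rho T+c_1(L).
\end{equation}
Indeed, by Proposition \ref{rankone} it can be checked on $B_{\mu_2}$, where $\Hyp(\ell)\simeq\ell\perp(-\ell)$.

\section{Invariants of quadratic bundles}

\subsection{Quadratic bundles}
Let $n=\lfloor N/2\rfloor$. The \emph{split form} of rank $N$ is $\sum_{i\le n}\xi_i\eta_i$ if $N$ is even, and $\sum_{i\le n}\xi_i\eta_i+\zeta^2$ if $N$ is odd. A quadratic bundle is \emph{nonsingular} if it is fppf locally isometric to a split form. These are the regular forms of even rank and the semiregular forms of odd rank. We refer to \cite[Chapter IV]{Kn} and \cite[Appendix C]{Co} for their basic properties. Those of rank $N$ form a smooth stack $\cB_N$ over $\Z$, the classifying stack of the split orthogonal group.

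Put $\cD_N=B_{\Z/2\Z}$ for even $N$ and $\cD_N=B_{\mu_2}$ for odd $N$. The Dickson invariant in the even case, and the determinant in the odd case, induce a morphism $\delta:\cB_N\to\cD_N$. Let $d(q)\in H^{1,1}$ be the class of the $\mu_2$-torsor deduced from $\delta(q)$. We have $\delta(\Hyp(L)\perp q)\simeq\delta(q)$. When $2$ is invertible, $d(q)=w_1(q)+n\rho$.

The isotropic lines $L\subset V$ form a smooth quadric bundle $Q(q)\subset\PP(V)$. We put $h=c_1(L)\in H^{2,1}(Q(q))$, and we write $\cQ_N\to\cB_N$ for the universal quadric. The next lemma plays the role of the comparison between a parabolic subgroup and its Levi quotient in \cite{To}.

\begin{lem}\label{rees}
Let $N\ge2$. Consider the morphism $p:\cQ_N\to B_{\Gm}\times\cB_{N-2}$ given by $(L,L^\perp/L)$, and its section $\sigma(L,q')=(\Hyp(L)\perp q',L)$. They induce inverse isomorphisms on cohomology, and this remains true after any base change $\cT'\to\cB_{N-2}$.
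\end{lem}

\begin{proof}
On $\PP^1\times\cQ_N$ put $\widetilde V=L(1)+L^\perp+V(-1)\subset V(1)$, the inclusions being given by $s$. Locally on $\cQ_N$ we can write $V=\Hyp(L)\perp V'$, and then $\widetilde V=\Hyp(L(1))\perp V'$. So $q$ extends from $\{s\neq0\}$ to a nonsingular form on $\widetilde V$, for which $L(1)$ is isotropic and $L(1)^\perp/L(1)=L^\perp/L$. The fibre of $\widetilde V$ at $1$ is $V$. Its fibre at $0$ is the graded bundle of the filtration $L\subset L^\perp\subset V$, which is $\Hyp(L)\perp L^\perp/L$. This is a homotopy over $\cB_{N-2}$ between the identity and $\sigma p$.
\end{proof}

\subsection{The cohomology of a quadric bundle}
For $N\ge2$ put $m=N-1-n$.

\begin{lem}\label{splitquadric}
Let $Q$ be the quadric of the split form of rank $N\geq2$ over $\Z$. There is a class $l\in H^{2m,m}(Q)$ such that, for every scheme $S$, the classes $h^i$ and $lh^i$, $0\le i<n$, form a basis of $H(Q\times S)$ over $H(S)$. If $N$ is odd, the coefficient of $l$ in $h^n$ is zero.
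\end{lem}

\begin{proof}
We omit $\zeta$ when $N$ is even. Let $\Pi\subset Q$ be the linear space $\eta=\zeta=0$. Let $B$ be the blow-up of $Q$ along $\Pi$, with exceptional divisor $I$. The blow-up of $\PP^{N-1}$ along $\Pi$ is a projective bundle over the projective space with coordinates $(\eta:\zeta)$. It has fibre coordinates $(\xi:v)$ and maps to $(\xi:v\eta:v\zeta)$. In it $B$ is the hyperplane bundle $\sum\xi_i\eta_i+v\zeta^2=0$. Thus $\Pi$, $B$ and $I$ are projective bundles over projective spaces ($I$ is empty if $N=2$).

Put $\Lambda(Z)=\bigoplus_kH^{2k,k}(Z)$ and $\Lambda=\Lambda(\Spec(\Z))$. By (\ref{van}), $\Lambda$ is non-negatively graded with $\Lambda_0=\F$. For $Z=\Pi,B,I$, property (S3) shows that $\Lambda(Z)$ is finite free over $\Lambda$ and that
\begin{equation}\label{tate}
H(Z\times S)=\Lambda(Z)\otimes_\Lambda H(S).
\end{equation}
The algebra $\Lambda(I)$ is generated by $h$ and $c_1(\cO(I))$, and both classes extend to $B$. Hence (S4) gives short exact sequences
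$$0\to H(Q\times S)\to H(B\times S)\oplus H(\Pi\times S)\to H(I\times S)\to0 .$$
The corresponding sequence of $\Lambda$-modules splits. So $\Lambda(Q)$ is graded projective, hence free, and (\ref{tate}) holds for $Z=Q$.

Taking $S=\Spec({\bf C})$ gives $\Lambda(Q)\otimes_\Lambda\F=H^*(Q({\bf C}),\F)$. It is classical that this ring has basis $h^i$, $[\Pi]h^i$ with $0\le i<n$, and that $h^n=2[\Pi]=0$ in it when $N$ is odd. By the graded Nakayama lemma, any lift $l$ of $[\Pi]$ has the required properties.
\end{proof}

Let $X$ be an indeterminate of bidegree $(2,1)$.

\begin{prop}\label{quadric}
Let $q$ be nonsingular of rank $N\ge2$ on a stack $\cX$, and let $R=H(\cX)$. There are polynomials $f_q,g_q\in R[X]$, compatible with base change, with the following properties.
\begin{itemize}
\item[i)] The polynomial $f_q$ is monic of degree $n$ and has bidegree $(2n,n)$. If $N$ is odd, it is the only such polynomial with $f_q(h)=0$. If $N$ is even, $f_q=f_{q\perp\langle1\rangle}$.
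\item[ii)] The polynomial $g_q$ has degree $<n$ and bidegree $(2m+1,m)$. Every such polynomial which vanishes at $h$ lies in $H^{0,0}(\cX)\,g_q$.
\item[iii)] There is a long exact sequence
$$\cdots\to R[X]/f_q\stackrel{g_q}{\longrightarrow}R[X]/f_q\xrightarrow{X\mapsto h}H(Q(q))\to R[X]/f_q\stackrel{g_q}{\longrightarrow}\cdots$$
\end{itemize}
\end{prop}

\begin{proof}
We work in the derived category of sheaves of graded $E$-modules on the schemes over $\cX$. Let $\pi:Q(q)\to\cX$ be the projection, and let $F$ be the free module on $1,X,\dots,X^{n-1}$. The classes $h^i$ define a map $F\to\pi_*E$. We complete it to a triangle
$$F\to\pi_*E\to K\to F[1].$$
By Lemma \ref{splitquadric}, wherever $q$ is split the module $K$ is free on the images of $l,lh,\dots,lh^{n-1}$. Its part of weight $m$, shifted by $2m$, is then $\bigoplus_{i<n}E(-i)[-2i]$. By (S2) this has no cohomology in negative degrees, and its $H^0$ is the sheaf $\Z/2\Z$. That sheaf has no non-trivial automorphism. By descent we obtain
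\begin{equation}\label{lambda}
H^{2m-1,m}(\cX,K)=0,\qquad H^{2m,m}(\cX,K)=H^{0,0}(\cX)\,\lambda,
\end{equation}
where $\lambda$ is the unique class which is locally the image of $l$.

Suppose that $N$ is odd, so that $m=n$. By Lemma \ref{splitquadric} the image of $h^n$ in $H^{2n,n}(\cX,K)$ is locally zero, and hence zero. By (\ref{lambda}), $h^n$ comes from a unique class in $H^{2n,n}(\cX,F)$. This defines $f_q$. If $N$ is even, we put $f_q=f_{q\perp\langle1\rangle}$. Then $f_q(h)=0$, because $Q(q)\subset Q(q\perp\langle1\rangle)$.

In both cases the companion matrix of $f_q$ is an endomorphism of $F$. It is compatible with multiplication by $h$ on $\pi_*E$, as one checks on the generators of $F$. Complete this pair to an endomorphism of the triangle, and let $\theta$ be its component on $K$. Locally $\theta^i\lambda$ is the image of $lh^i$. So $K$ is globally free on the classes $\theta^i\lambda$, $0\le i<n$.

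Identify $H(\cX,F)$ with $R[X]/f_q$, and let $g_q$ be the boundary of $\lambda$. It does not depend on $\theta$. The boundary of $\theta^i\lambda$ is $X^ig_q$. The cohomology sequence of the triangle is now iii), and ii) follows from (\ref{lambda}).
\end{proof}

For $N\le1$ we put $f_q=1$ and $g_q=0$. Then i) and ii) hold trivially.

\begin{definition}
We define $u_i(q)\in H^{i,\lfloor i/2\rfloor}(\cX)$ by
$$f_q=\sum_{i=0}^nu_{2i}(q)X^{n-i},\qquad g_q=\sum_{i=0}^mu_{2i+1}(q)X^{m-i},$$
and $u_i(q)=0$ for $i>N$. Thus $u_0=1$, and $u_1=0$ if $N$ is odd.
\end{definition}

\subsection{First properties of the invariants}

\begin{lem}\label{uw}
Suppose that $2$ is invertible, and put $X=T^2+\rho T$. Then
$$\omega_q(T)=\begin{cases}(T+d(q))f_q(X)+g_q(X)&\mbox{if $N$ is odd,}\\ f_q(X)+(T+\rho)g_q(X)&\mbox{if $N$ is even.}\end{cases}$$
For $N\ge2$ the universal polynomial $g_q$ over $\Z[1/2]$ is non-zero.
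\end{lem}

\begin{proof}
We may assume that $N\ge2$ and that $q$ is universal over $\Z[1/2]$. The ring $R[T]$ is free over $R[X]$ on $1,T$. So the stated identity holds for unique polynomials $F,G$ in place of $f_q,g_q$, with $F$ monic of degree $n$ and $\deg G<n$. If $N$ is even, the coefficient of $X^{n-1}$ in $G$ is $d(q)\ne0$. If $N$ is odd, $G(0)=w_N+d(q)F(0)$ is non-zero because $R$ is polynomial on the $w_i$. Thus $G\ne0$.

By Lemma \ref{rees} and (\ref{hyp}), $\omega_q$ becomes divisible by $X+h$ on $Q(q)$. Hence $F(h)=G(h)=0$. Proposition \ref{quadric} gives $G=g_q$, and also $F=f_q$ if $N$ is odd. If $N$ is even, then $\omega_{q\perp\langle1\rangle}=T\omega_q=TF+XG$. The odd case then gives $F=f_{q\perp\langle1\rangle}=f_q$.
\end{proof}

Comparing coefficients, we find that when $2$ is invertible
\begin{equation}\label{lowuw}
w_1(q)=d(q)+n\rho,\qquad w_2(q)=u_2(q)+n\rho\,d(q)+\tbinom n2\rho^2 ,
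\end{equation}
and that $u_1(q)=d(q)$ for even $N$. Since $\cB_N$ is smooth over $\Z$, a double \'etale cover of it is determined by its restriction to $\Z[1/2]$. So for even $N$, over any base, \emph{$u_1(q)$ is the class of the torsor $\delta(q)$}.

\begin{lem}\label{stable}
Over any base, if $q=\Hyp(L)\perp q'$ and $t=c_1(L)$, then $f_q=(X+t)f_{q'}$ and $g_q=(X+t)g_{q'}$.
\end{lem}

\begin{proof}
We work on $B_{\Gm}\times\cB_{N-2}$. The line $L$ is a section of $Q(q)$, so $f_q(t)=g_q(t)=0$. Write $f_q=(X+t)F$ and $g_q=(X+t)G$. The quadric $Q(q')=B_{\Gm}\times\cQ_{N-2}$ is contained in $Q(q)$. By Proposition \ref{rankone} i), $h+t$ is a non-zero-divisor in its cohomology. Hence $F(h)=G(h)=0$ on $Q(q')$.

Proposition \ref{quadric} i) gives $F=f_{q'}$ for odd $N$. The even case follows by adding $\langle1\rangle$. Proposition \ref{quadric} ii) gives $G=\epsilon g_{q'}$ with $\epsilon\in\F$. If $N\le3$, then $G=g_{q'}=0$. If $N\geq4$, then over $\Z[1/2]$ we have $G=g_{q'}\neq0$ by Lemma \ref{uw} and (\ref{hyp}), so $\epsilon=1$.
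\end{proof}

\subsection{The cohomology ring}

\begin{thm}\label{structure}
For $N\ge1$ and every morphism of stacks $\cT\to\cD_N$, the ring $H(\cB_N\times_{\cD_N}\cT)$ is the polynomial ring $H(\cT)[u_2,\dots,u_N]$.
\end{thm}

\begin{proof}
For $N=1$ we have $\cB_1=\cD_1$. For $N=2$ consider the map
$$\bigoplus_{k\ge0}E(j-k)(\cT)[-2k]\longrightarrow E(j)(\cB_2\times_{\cD_2}\cT)$$
given by the powers of $u_2$. By (\ref{van}) the sum is also a product, so both sides satisfy descent in $\cT$. We may thus assume that the torsor $\cT\to\cD_2$ is trivial. Then $\cB_2\times_{\cD_2}\cT=B_{\Gm}\times\cT$, and $u_2=t$ by Lemma \ref{stable}. Proposition \ref{rankone} i) concludes this case.

Let $N\ge3$, so that $m\ge1$. Put $R=H(\cB_N\times_{\cD_N}\cT)$ and $\cQ=\cQ_N\times_{\cD_N}\cT$. Let $P$ be the polynomial ring over $H(\cT)$ on indeterminates $u_2,\dots,u_N$. Let $f,g\in P[X]$ be given by the formulas for $f_q,g_q$. Here $u_1\in H(\cT)$ is the class of $\cT\to\cD_N$ if $N$ is even, and $u_1=0$ if $N$ is odd. We must show that $P\to R$ is bijective.

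\medskip
{\bf Step 1: The cohomology of $\cQ$.}
By Lemma \ref{rees}, the torsors $\delta(V)$ and $\delta(L^\perp/L)$ on $\cQ_N$ have the same class, so they are isomorphic. Hence $\cQ$ is the base change of $\cQ_N$ along $\cB_{N-2}\times_{\cD_N}\cT\to\cB_{N-2}$. By Lemma \ref{rees} and induction,
$$H(\cQ)=H(\cT)[u_2',\dots,u'_{N-2},h],\qquad u_i'=u_i(L^\perp/L).$$
By Lemma \ref{stable}, $u_i$ restricts to $u'_i+hu'_{i-2}$. The constant terms of $f$ and $g$ are the two indeterminates $u_{N-1}$ and $u_N$, in some order. So $g$ is a non-zero-divisor in $P[X]/f$, and $P[X]/(f,g)=H(\cT)[u_2,\dots,u_{N-2},X]$. The map $P[X]/(f,g)\to H(\cQ)$ is a triangular change of variables, hence an isomorphism.

\medskip
{\bf Step 2: Descent to the base.}
By Step 1 the map $R[X]/f\to H(\cQ)$ is surjective. Proposition \ref{quadric} iii) therefore gives a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
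0&\to&P[X]/f&\stackrel{g}{\to}&P[X]/f&\to&P[X]/(f,g)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\wr&&\\
0&\to&R[X]/f&\stackrel{g}{\to}&R[X]/f&\to&H(\cQ)&\to&0.
\end{array}$$
By the snake lemma, $g$ acts bijectively on the kernel and on the cokernel of $P[X]/f\to R[X]/f$. These groups are bounded and $g$ has bidegree $(2m+1,m)$, so they vanish by Lemma \ref{nak}. Since $f$ is monic of degree $n\geq1$, it follows that $P\to R$ is bijective.
\end{proof}

\begin{cor}\label{ring}
Let $q$ be nonsingular of rank $N\ge1$ on a stack $Y$, and let $A=H(Y)$. Let $D[q]$ be the class of the homomorphism $\On(q)\to\Z/2\Z$, which is the Dickson invariant for even $N$ and the second projection for odd $N$. Then
$$H(B_{\On(q)})=A[[\,D[q]\,]]\,[U_2(q),\dots,U_N(q)].$$
For odd $N$ we also have, with $x=\det[q]$,
$$H(B_{\OO(q)})=A[x,t,U_2(q),\dots,U_N(q)]/(x^2+\rho x+\tau t).$$
\end{cor}

\begin{proof}
Twisting $q$ identifies $B_{\OO(q)}$ with $\cB_N\times Y$. It identifies $B_{\On(q)}$ with $\cB_N\times_{\cD_N}\cT$, where $\cT=B_{\Z/2\Z}\times Y$ maps to $\cD_N$ by twisting $\delta(q)$. Apply Theorem \ref{structure} and Proposition \ref{rankone}. For the second assertion take $\cT=B_{\mu_2}\times Y$.
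\end{proof}

\section{Universal comparison formulas}

\subsection{The Clifford extension}
Let $C(q)$ be the Clifford algebra, with $v^2=q(v)$, and let $*$ be its anti-automorphism fixing $V$. Let $\widetilde\OO(q)$ be the sheaf of locally homogeneous units $c$ such that $cVc^{-1}=V$ and $c^*c=1$. Such an element has a parity $|c|$, and it acts on $V$ by $v\mapsto(-1)^{|c|}cvc^{-1}$. The action and the parity give a central extension of fppf sheaves
$$1\to\mu_2\to\widetilde\OO(q)\to\On(q)\to1 .$$
Indeed, its even part is the usual covering ${\bf Spin}(q)\to{\bf SO}(q)$. Locally its odd part is the translate of the even part by a vector $v$ with $q(v)=1$.

The class $[C_q]$ is that of the $\mu_2$-gerbe $B_{\widetilde\OO(q)}\to B_{\On(q)}$. It is compatible with base change. It is also the restriction of $[C_{q\perp q'}]$ whenever $q\perp q'$ is nonsingular. When $2$ is invertible it is the class of \cite{CCMT}.

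\subsection{Proof of Theorem \ref{main}}
We allow $Y$ to be a stack. The ring is given by Corollary \ref{ring}. The torsor $\delta(q^\un)$ is the twist of $\delta(q)$ by $D[q]$. This gives $\tau D[q]=d(q)+d(q^\un)$, and $D[q]=u_1(q)+U_1(q)$ for even $N$. In the even case, Theorem \ref{structure} for the projection $\cD_N\times Y\to\cD_N$ gives the presentation of the ring in terms of $U_1(q)$. It remains to show that
$$\Delta(q):=[C_q]+u_2(q)+d(q)D[q]+U_2(q)\in H^{2,1}(B_{\On(q)})$$
is zero.

\medskip
{\bf Step 1: Reduction to four constants.}
By Lemma \ref{stable}, $\Delta(q)$ is the restriction of $\Delta(\Hyp(\cO)\perp q)$. So we may assume that $N\ge2$. We may also assume that $Y=\cB_N$ and that $q$ is universal. By Corollary \ref{ring} and (\ref{van}),
$$\Delta(q)=\alpha\,(U_2(q)+u_2(q))+\beta'D[q]^2+\gamma\,D[q]+\epsilon,$$
with $\alpha\in A^{0,0}$, $\beta'\in A^{0,1}$, $\gamma\in A^{1,1}$ and $\epsilon\in A^{2,1}$. Restriction to the trivial torsor gives $\epsilon=0$. Theorem \ref{structure} with $\cT=\cD_N$ gives
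$$A^{0,0}=\F,\qquad A^{0,1}=\F\tau,\qquad A^{1,1}=\F\rho\oplus\F d(q).$$
Hence there are $\alpha,\beta,\gamma_1,\gamma_2\in\F$ such that every form of rank $N$, over every base, satisfies
$$\Delta(q)=\alpha\,(U_2(q)+u_2(q))+\beta\tau D[q]^2+(\gamma_1\rho+\gamma_2d(q))D[q].$$
We determine these constants over $Y=\Spec({\bf R})$.

\medskip
{\bf Step 2: Restriction to a torus.}
Take $q=\Hyp(\cO)\perp q_0$, with hyperbolic basis $e,e'$, and restrict to $\Gm={\bf SO}(\Hyp(\cO))$. The element $zee'+z^{-1}e'e$ of $\widetilde\OO(q)$ multiplies $e$ by $z^2$. So the Clifford extension restricts to the Kummer extension, and $[C_q]$ restricts to $t$. By Lemma \ref{stable}, $U_2(q)+u_2(q)$ also restricts to $t$, while $D[q]$ restricts to $0$. Thus $\Delta(q)$ restricts to $0$, and $\alpha=0$.

\medskip
{\bf Step 3: Restriction to a reflection.}
Take $q=\langle1\rangle\perp q_0$ and restrict to $\Z/2\Z=\OO(\langle1\rangle)$. The cohomology ring is $\F[\rho,y]$, where $y$ is the restriction of $D[q]$. The first basis vector lifts the reflection and has square $1$, so $[C_q]$ restricts to $0$. By multiplicativity of $\omega$, the class $w_2(q^\un)+w_2(q)$ restricts to $w_1(q)y$. By (\ref{lowuw}), $U_2(q)+u_2(q)$ then restricts to $(w_1(q)+n\rho)y=d(q)y$. Thus $\Delta(q)$ restricts to $0$, that is,
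$$\beta y^2+(\gamma_1\rho+\gamma_2d(q))y=0.$$
As $N\ge2$, we can choose $q_0$ so that $d(q)=0$, or so that $d(q)=\rho$. Hence $\beta=\gamma_1=\gamma_2=0$. \qed

\begin{rem}\label{recover}
Suppose that $2$ is invertible. Then $HW_i(q)=w_i(q^\un)$, and (\ref{lowuw}) gives $HW_1(q)+w_1(q)=\det[q]$ and $HW_2(q)+w_2(q)=U_2(q)+u_2(q)+n\rho\det[q]$. So the formulas of Theorem \ref{main} become (\ref{old}). These identities therefore hold over every $\Z[1/2]$-stack.
\end{rem}

\begin{rem}
In odd rank, $\On(q)$ cannot be replaced by $\OO(q)$ in the definition of $[C_q]$. Take $q=\langle-1\rangle$ over $\Z$, so that $\OO(q)=\mu_2$. Over $\Z[1/2]$ we have $[C_q]=\rho x$. This class does not come from $H^{2,1}(B_{\mu_2})=H^{2,1}(\Z)\oplus\F t$, since $t$ restricts to $x^2+\rho x$.
\end{rem}

\subsection{Extending identities across the prime $2$}
We need one further result \cite[Theorem 1.8]{BM}. Let $S$ be regular and flat over $\Z$, let $\iota:S[1/2]\to S$ be the inclusion, and let $j\ge0$. Then the complex $E(j)$ on the small \'etale site of $S$ lies in degrees $0,\dots,j$. Its map to $R\iota_*\mu_2^{\otimes j}$ is bijective on cohomology sheaves in degrees $<j$, and injective in degree $j$.

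\begin{lem}\label{integers}
The map $H^{i,j}(\Z)\to H^i(\Z[1/2],\Z/2\Z)$ is injective for $j\ge0$ and bijective for $j\ge2$.
\end{lem}

\begin{proof}
For $S=\Spec(\Z)$ we have $R^k\iota_*\mu_2^{\otimes j}=0$ for $k\ge2$. This settles the case $j\ge2$.

Let $j\in\{0,1\}$, and let $O$ be the henselization of $\Z$ at $2$, with fraction field $K$. By (S2), $H^{i,j}(O)$ vanishes for $i\ne0,1$ and injects into $H^i(K)=H^i(K,\Z/2\Z)$. Its image contains $1$ for $i=0$, and the unramified class $(5)$ for $i=1$. By excision it suffices to see that $H^i(\Z[1/2],\Z/2\Z)$ maps onto $H^i(K)/H^{i,j}(O)$ for all $i$. Now $H^1(K)$ is generated by $(-1)$, $(2)$ and $(5)$, the group $H^2(K)$ is generated by $\rho^2$, and the higher groups vanish.
\end{proof}

\begin{prop}\label{inject}
The map $H^{i,j}(\cX)\to H^i(\cX[1/2],\Z/2\Z)$ is injective in the following cases:
\begin{itemize}
\item[i)] $\cX$ is $\cS_n\times\cS_{n'}$, or $B_\Gamma$ for a finite group $\Gamma$, and $i\le j$;
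\item[ii)] $\cX=\cB_N\times\cB_{N'}$ with $N$ and $N'$ even, and $i\le2j+1$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{integers} and (\ref{van}), $H(\Z)$ vanishes in negative degrees. By our computations, $H(\cX)$ is then free over $H(\Z)$, on a basis which remains a basis over $\Z[1/2]$. The basis elements have bidegrees $(p,r)$ with $p\ge r$ in case i), and $p\ge2r$ in case ii). So the coefficients of a class of bidegree $(i,j)$ lie in groups $H^{a,b}(\Z)$ with $a\le b$, respectively $a\le2b+1$. If $b<0$, then $a<0$ and the group is zero. If $b\geq0$, Lemma \ref{integers} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsym} ii)]
Over $\Z[1/2]$, the stack $\cS_n\times\cS_n$ is $B_{\OO(b)}$ for the base $Y=\cS_n[1/2]$. By Remark \ref{recover}, the identities (\ref{old}) hold there. Their right-hand sides are defined over $\Z$, in bidegrees $(1,1)$ and $(2,2)$. So they extend $\det[b]$ and $[C_b]$, and by Proposition \ref{inject} they are the only such extensions.

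If $[C_b]$ had an extension of weight less than $2$, then by uniqueness the extension of weight $2$ would be a multiple of $\tau$. It would then vanish over $\F$, where $\tau=\rho=0$. Restrict it over $\F$ to the pairs $b=\ell\perp\langle1,\dots,1\rangle$ and $b'=\ell'\perp\langle1,\dots,1\rangle$, with $\ell$ and $\ell'$ universal of classes $x$ and $x'$. We obtain $x^2+xx'=xx'$, which is non-zero by Proposition \ref{rankone}. This is a contradiction.
\end{proof}

\begin{rem}
The obstruction in weight one is already visible for $b=\langle1,1\rangle$ over $\Z$. The lifts of the transposition to the Clifford extension over $\Z[1/2]$ are $\pm(e_1-e_2)/\sqrt2$, and no $\mu_2$-torsor over $\Z$ has generic fibre $\Spec({\bf Q}(\sqrt2))$.
\end{rem}

\section{Consequences of the main theorems}

Throughout this section $Y$ is an arbitrary scheme.

\subsection{Twisted forms and orthogonal representations}
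Let $q$ be nonsingular on $Y$, and let $r:G\to\On(q)$ be a morphism of $Y$-group schemes. A $G$-torsor $\alpha$ on a $Y$-stack $\cX$ defines a twist $q_\alpha$ of $q$. It also has a class $\delta^1[\alpha]\in H^1(\cX,\Z/2\Z)$, given by the parity, and a boundary $\delta^2[\alpha]\in H^2(\cX,\mu_2)$, given by the pull-back to $G$ of the Clifford extension. Pulling Theorem \ref{main} back along $\cX\to B_G\to B_{\On(q)}$ gives the following.

\begin{cor}
We have $d(q_\alpha)=d(q)+\tau\delta^1[\alpha]$ and
$$u_2(q_\alpha)=u_2(q)+d(q)\,\delta^1[\alpha]+\delta^2[\alpha]\quad\mbox{in }H^2(\cX,\mu_2).$$
If the rank is even, then $u_1(q_\alpha)=u_1(q)+\delta^1[\alpha]$.
\end{cor}

The cases $\cX=Y$ and $\cX=B_G$ extend the formulas of \cite[Sections 6.1--6.3]{CCMT} to an arbitrary base.

\subsection{Orthogonal sums}

\begin{cor}
If $q$ and $q'$ are nonsingular of even rank on $Y$, then
$$f_{q\perp q'}=f_qf_{q'}+\tau Xg_qg_{q'},\qquad g_{q\perp q'}=f_qg_{q'}+g_qf_{q'}+\rho\,g_qg_{q'}.$$
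\end{cor}

\begin{proof}
By Proposition \ref{inject} ii), applied to each coefficient, we may invert $2$. The formulas then follow from Lemma \ref{uw}, the multiplicativity of $\omega$, and the relation $(T+\rho)^2=X+\rho(T+\rho)$.
\end{proof}

In characteristic $2$ we have $\tau=\rho=0$, and these formulas take the shape found in \cite{To} for Hodge cohomology.

\subsection{Trace forms}
Let $Z\to Y$ be finite \'etale of degree $n$. Its trace form $\mathrm{Tr}_Z$ is a symmetric bundle. It is the twist of $\langle1,\dots,1\rangle$ by the associated $\Sn_n$-torsor. Let $sw_i(Z)\in H^i(Y,\Z/2\Z)$ be the pull-back of the $i$-th Stiefel-Whitney class of the real permutation representation of $\Sn_n$.

Let $Y_k\to Y$ be the finite \'etale cover parametrizing the subsets with $k$ elements of the fibres of $Z$. Over $Y_k$ the cover $Z$ splits as $Z'\sqcup Z''$, with $Z'$ of degree $k$. Using the transfer, we put
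$$\pi_{k,i}(Z)=\mathrm{tr}_{Y_k/Y}\big(sw_{k-1}(Z')\,sw_{i-k}(Z'')\big)\in H^{i-1}(Y,\Z/2\Z).$$
This is zero if $k>i$ or $k>n$. By Lemma \ref{integers}, the square class $(2)$ over $\Z[1/2]$ extends uniquely to a class $\{2\}\in H^{1,2}(\Z)$.

\begin{thm}\label{trace}
We have $w_1(\mathrm{Tr}_Z)=\tau\,sw_1(Z)$ and, for all $i\ge2$,
$$w_i(\mathrm{Tr}_Z)=\tau^isw_i(Z)+\tau^{i-2}\{2\}\sum_{r\ \mathrm{odd}}\pi_{2^r,i}(Z)\quad\mbox{in }H^{i,i}(Y).$$
In particular $w_2(\mathrm{Tr}_Z)=\tau^2sw_2(Z)+\{2\}\,sw_1(Z)$.
\end{thm}

\begin{proof}
It suffices to treat the universal cover of $B_{\Sn_n}$. By Proposition \ref{inject} i) we may invert $2$. By a theorem of Quillen \cite[Section 3]{Qu}, a class in $H^*(\Sn_n,\F)$ is zero if it vanishes on every elementary abelian $2$-subgroup. In view of Proposition \ref{rankone} iii), we may thus work on $B_\Gamma$ over $\Z[1/2]$, for such a subgroup $\Gamma$. We regard $Z$ as a $\Gamma$-set and write $w$ and $sw$ for total classes. The class $\epsilon=(2)$ has square zero, because $H^2(\Z[1/2],\Z/2\Z)$ embeds in the Brauer group of ${\bf Q}$ and the quaternion algebra $(2,2)$ is split.

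Let $O=\Gamma/\Gamma'$ be an orbit with $2^r$ elements. The vectors $\sum_{g\in O}\chi(g)e_g$, for $\chi$ a character of $\Gamma/\Gamma'$, form an orthogonal basis of eigenvectors, each of norm $2^r$. Let $x_\chi$ be the class of $\chi$, and put $P(T)=\prod_\chi(T+x_\chi)$. Then $w(\mathrm{Tr}_O)=P(1+r\epsilon)$ and $sw(O)=P(1)$. The roots of $P$ form an $\F$-vector space, so $P$ is additive. Since $\epsilon^2=0$, we get
$$w(\mathrm{Tr}_O)=sw(O)+r\epsilon\prod_{\chi\ne1}x_\chi=sw(O)+r\epsilon\,sw_{2^r-1}(O).$$
Multiplying over the orbits gives
$$w(\mathrm{Tr}_Z)=sw(Z)+\epsilon\sum_{r\ \mathrm{odd}}\ \sum_{|O|=2^r}sw_{2^r-1}(O)\,sw(Z\setminus O).$$

The transfer to $\Gamma$ from a proper subgroup is zero, since the restriction map is surjective and the index is even. So only the $\Gamma$-stable subsets $Z'$ contribute to $\pi_{k,i}(Z)$. If such a subset has more than one orbit, its permutation representation has two trivial summands, and $sw_{k-1}(Z')=0$. Hence
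$$\pi_{k,i}(Z)=\sum_{|O|=k}sw_{k-1}(O)\,sw_{i-k}(Z\setminus O),$$
and the general formula follows. Finally $\pi_{2,2}(Z)=sw_1(Z)$, because $sw_1(O)=0$ unless $|O|=2$.
\end{proof}

\begin{rem}
For $i=2$ and $2$ invertible, Theorem \ref{trace} is Serre's formula \cite{Se}, proved over schemes in \cite{EKV}. Over a field of characteristic different from $2$, Kahn \cite{Ka} proved that $w_i(\mathrm{Tr}_Z)=sw_i(Z)+(2)\,sw_{i-1}(Z)$ for all even $i$. This fails over schemes. Let $Z\to Y$ be the product of two copies of $({\bf A}^3\setminus0)\to({\bf A}^3\setminus0)/\{\pm1\}$ over $\Z[1/2]$, and let $x,y$ be the classes of the two double covers. Theorem \ref{trace} gives $w_4(\mathrm{Tr}_Z)=sw_4(Z)=0$. On the other hand $(2)\,sw_3(Z)=(2)\,xy(x+y)$. This class is non-zero: by the Gysin sequence of the $\Gm$-torsor $({\bf A}^3\setminus0)/\{\pm1\}\to\PP^2$, the cohomology of $Y$ is free over that of $\Z[1/2]$ on the monomials $x^ay^b$ with $0\le a,b\le5$.
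\end{rem}

\end{document}
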